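\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[left=27mm,right=27mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\de}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Fr\"ohlich polaron at large momentum: a short proof]{A short proof that the Fr\"ohlich polaron has no ground state at large total momentum}
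\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt recently proved that, at every coupling, the energy of the three-dimensional Fr\"ohlich polaron equals the continuum threshold once the total momentum $P$ is large, and that the threshold is then not an eigenvalue. We give a short proof of this theorem. Removing from each phonon configuration the hard phonon whose momentum is closest to $P$ gives an exact identity for the energy. The theorem follows from this identity, a known quadratic lower bound on the energy-momentum relation, and the Cauchy--Schwarz inequality. The argument also gives an explicit bound on the critical momentum.
\end{abstract}

\maketitle

\section{Introduction and main results}

An electron in a polar crystal drags a cloud of optical phonons along with it. Such a phonon costs one unit of energy whatever its momentum, so a fast polaron can pass its momentum to a single phonon and come to rest. In three dimensions this mechanism destroys the ground state at large total momentum. This was predicted in \cite{Feynman} and proved for all couplings by Schmidt \cite{Schmidt}. The purpose of this paper is to give a much shorter proof.

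For a coupling constant $\alpha>0$ and a total momentum $P\in\R^3$, the model is defined on the bosonic Fock space over $L^2(\R^3)$ by the quadratic form of
\begin{equation}\label{eq:H}
 H(P,\alpha)=\frac12(P-\Pf)^2+\cN+a(g_\alpha)+a^*(g_\alpha),
 \qquad g_\alpha(k)=\frac{\sqrt\alpha}{\sqrt2\,\pi|k|}.
\end{equation}
Here $\Pf$ and $\cN$ are the momentum and the number of the phonons. The energy $E(P,\alpha)=\inf\spec H(P,\alpha)$ depends on $P$ only through $|P|$, and we also regard it as a function of $|P|$. The essential spectrum starts at $E(0,\alpha)+1$ for every $P$. The momenta at which the energy lies below this threshold form the interval
\[
 \cI_\alpha=\{p\ge0:E(p,\alpha)<E(0,\alpha)+1\}.
\]

\begin{theorem}\label{thm:main}
Let $\alpha>0$. There is $P_\alpha<\infty$ such that
\[
 E(P,\alpha)=E(0,\alpha)+1
 \qquad\text{and}\qquad
 \Ker\bigl(H(P,\alpha)-E(0,\alpha)-1\bigr)=\{0\}
\]
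whenever $|P|\ge P_\alpha$. Hence $H(P,\alpha)$ has no ground state for these $P$, and $\cI_\alpha$ is bounded. With a numerical constant $C$, one may take
\begin{equation}\label{eq:Palpha}
 P_\alpha=\frac{C(1+\alpha)^5}{\bigl(E(1,\alpha)-E(0,\alpha)\bigr)^2}.
\end{equation}
\end{theorem}

Apart from \eqref{eq:Palpha}, this is \cite[Theorem~1.1]{Schmidt}. The bound \eqref{eq:Palpha} comes from keeping track of constants, and we do not expect it to be sharp. The proof uses no result of \cite{Schmidt}. Its only inputs are two published inequalities for the function $E(\,\cdot\,,\alpha)$, stated in Section~\ref{sec:inputs}.

\subsection{Related work}

Spohn \cite{Spohn} showed that in one and two dimensions the ground state exists at all momenta. M\o ller \cite{Moller} proved that, with an ultraviolet cutoff, the energy tends to the threshold as $|P|\to\infty$. Dahlb\ae k \cite{Dahlbaek} proved that $\cI_\alpha$ is bounded for small $\alpha$; see \cite{Seiringer,Mitrouskas} for more on the spectrum at weak coupling. For general $\alpha$, Lampart, Mitrouskas and My\'sliwy \cite{LMM} showed that the energy has a strict minimum at $P=0$. Polzer \cite{Polzer} proved that it is monotone and concave in $|P|^2$, and that there is no ground state outside the closure of $\cI_\alpha$. Criteria for the boundedness of $\cI_\alpha$ appear in \cite{Polzer,Polzer26}.

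To our knowledge, \cite{Schmidt} contains the only earlier proof of the theorem for all $\alpha$. It builds a subspace of vectors $\int\de q\,f(q)a^*(P-q)\psi_q$ from the ground states $\psi_q$ at small momentum, and controls the projection onto this subspace by a pull-through formula. A gap on the orthogonal complement is then proved for a cutoff model and transferred to the full one. We take three ideas from that work. The relevant states consist of a slow polaron and one phonon with momentum near $P$. States with only soft phonons have large energy. Errors must be measured against the excess energy $E(q,\alpha)-E(0,\alpha)$, which also rules out an eigenvector at the threshold. We replace the subspace by a decomposition of Fock space that is explicit, orthogonal and independent of the interaction. As a result we need no ground states, local spectral gap, pull-through formula or comparison with a cutoff Hamiltonian.

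As a decomposition of Hilbert space, this tool is classical. It is the predictable (It\^o) representation of Fock space in Guichardet's picture, with the distance from $P$ in the role of reversed time; see \cite{Guichardet} and \cite[Theorem~4]{AP}. What we add is the observation that the Fr\"ohlich form nearly splits under it, together with the estimate of the one remaining term. The form bound in Appendix~\ref{app} is standard, and our proof of it follows the Cauchy--Schwarz argument in \cite{LMM}.

\subsection{Proof strategy}

Drop $\alpha$ from the notation and write $E_0=E(0)$. Call a phonon \emph{hard} if its momentum satisfies $|k|>\Lambda$, where $\Lambda$ is a large constant independent of $P$. Given a state $\xi$, let $\Pi_\infty\xi$ be its part without hard phonons. Let $\xi_k$ be the state that remains when the hard phonon closest to $P$ has momentum $k$ and is removed. The removed phonon pays for the $1$ in the threshold $E_0+1$, and we find
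\begin{equation}\label{eq:strategy}
\begin{split}
 (H(P)-E_0-1)[\xi]={}&(H(P)-E_0-1)[\Pi_\infty\xi]
 +\int_{|k|>\Lambda}\de k\,(H(P-k)-E_0)[\xi_k]\\
 &+2\re\int_{|k|>\Lambda}\de k\,g(k)\ip{\xi}{\xi_k}.
\end{split}
\end{equation}
The first term on the right is positive for large $|P|$. The second contains the fully interacting Hamiltonian, and is therefore nonnegative.

We show that the third term is at most half the sum of the first two in absolute value. This is delicate only near $k=P$, where the second term controls just $|P-k|^2\norm{\xi_k}^2$. A direct estimate of $\ip{\xi}{\xi_k}$ produces the singularity $|P-k|^{-2}$, which is not square integrable. A second application of the same decomposition shows that $\xi_k$ is unlikely to contain another phonon near $P$. This improves the singularity to $|P-k|^{-7/5}$, which is square integrable in three dimensions.

Section~\ref{sec:prelim} fixes notation and states the inputs. Section~\ref{sec:identity} proves \eqref{eq:strategy}, Section~\ref{sec:cross} bounds its last term, and Section~\ref{sec:end} concludes.

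\section{Preliminaries}\label{sec:prelim}

\subsection{Fock space and phonon configurations}

A \emph{configuration} is a finite set $\omega\subset\R^3$. We write $\#\omega$ for its cardinality, $\Sigma\omega$ for the sum of its elements, and $\omega\cup k$, $\omega\setminus k$ for the results of adding or removing a point. Configurations carry the measure
\[
 \int\de\omega\,F(\omega)=F(\emptyset)+\sum_{n\ge1}\frac1{n!}\int_{\R^{3n}}\de k_1\cdots\de k_n\,F(\{k_1,\dots,k_n\}).
\]
By symmetry of the integrands,
\begin{equation}\label{eq:sumint}
 \int\de\omega\sum_{k\in\omega}F(k,\omega\setminus k)=\int\de k\int\de\omega\,F(k,\omega)
\end{equation}
for nonnegative or integrable $F$.

Setting $\xi(\{k_1,\dots,k_n\})=\sqrt{n!}\,\xi^{(n)}(k_1,\dots,k_n)$ identifies the Fock space $\cF$ with $L^2(\de\omega)$. Then $\cN$ and $\Pf$ multiply by $\#\omega$ and $\Sigma\omega$, and $(a(k)\xi)(\omega)=\xi(\omega\cup k)$. Scalar products are linear in the right entry, and $A[\xi]$ is the value of the quadratic form of $A$ at $\xi$. For $q\in\R^3$, define the multiplication operators
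\[
 K(q)=\tfrac12(q-\Pf)^2+\cN,\qquad W(q)=1+\tfrac12(q-\Pf)^2.
\]
The form domain $\cQ$ of $K(q)$ does not depend on $q$. With $g=g_\alpha$, the precise meaning of \eqref{eq:H} is that $H(q)$ has form domain $\cQ$ and
\begin{equation}\label{eq:form}
 H(q)[\xi]=K(q)[\xi]+2\re I[\xi],\qquad
 I[\xi]=\int\de\omega\int\de l\,g(l)\,\overline{\xi(\omega)}\,\xi(\omega\cup l).
\end{equation}
By Lemma~\ref{lem:formbound}, this integral converges absolutely for $\xi\in\cQ$, and the form is closed and bounded below. By dominated convergence it is the limit of the forms with an ultraviolet cutoff, so $H(q)$ is the usual Fr\"ohlich fiber Hamiltonian.

\subsection{Required inputs and fixed constants}\label{sec:inputs}

Fix $\alpha>0$, and put $E_0=E(0)$ and $T(q)=H(q)-E_0$. We use the following two results.

\begin{enumerate}[label=\textbf{(I\arabic*)},leftmargin=3.5em]
\item\label{I:upper} For all $P$, the essential spectrum of $H(P)$ is $[E_0+1,\infty)$ \cite[Lemma~1.1(i)]{LMM}. (That paper has no factor $\frac12$ in the kinetic energy. A dilation of momenta converts one convention into the other, changing $\alpha$ and $P$ by constant factors.) We need only the consequence $E(P)\le E_0+1$.

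\item\label{I:lower} The function $p\mapsto E(p)$ is nondecreasing on $[0,\infty)$. On $[0,1]$ it is strictly increasing, and concave as a function of $p^2$. This is \cite[Theorem~1(i),(ii)]{Polzer}, where the last two properties are proved on $\cI_\alpha$, and $\cI_\alpha$ is shown to contain $[0,\sqrt2)$. We need only the consequence
\begin{equation}\label{eq:lower}
 T(q)\ge\kappa\min\{|q|^2,1\}\quad(q\in\R^3),\qquad\text{where }\kappa=E(1)-E_0\in(0,1].
\end{equation}
\end{enumerate}

Both papers also supply inputs to \cite{Schmidt}. Concavity serves only to name the constant in \eqref{eq:lower}: monotonicity and finiteness of the effective mass already give \eqref{eq:lower} with some $\kappa>0$.

Lemma~\ref{lem:formbound} gives $K(q)+1\le2(H(q)+1)+1400\alpha^2$. Testing with the vacuum shows that $E_0\le0$, and $T(q)\ge0$ by \eqref{eq:lower}. Therefore
\begin{equation}\label{eq:coercive}
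 K(q)+1\le b\,(T(q)+1)\quad(q\in\R^3),\qquad\text{where }b=2+1400\alpha^2.
\end{equation}
We fix the boundary between soft and hard phonons at
\begin{equation}\label{eq:Lambda}
 \Lambda=1+512\,\alpha b\,\kappa^{-2}.
\end{equation}
Since $1+x\ge2\sqrt x$ and $b\ge2$, we have $\Lambda\ge64\sqrt\alpha/\kappa$. As $\sqrt2\,\pi>4$, it follows that
\begin{equation}\label{eq:gsmall}
 g(k)\le\kappa/256\qquad(|k|>\Lambda).
\end{equation}

\section{Removing the hard phonon closest to $P$}\label{sec:identity}

In this section and the next, $P\in\R^3$ is fixed and need not be large. For $0<t\le\infty$, put
\[
 \rho(k)=|P-k|,\qquad S_t=\{k\in\R^3:|k|>\Lambda,\ \rho(k)<t\}.
\]
Thus $S_\infty$ is the set of all hard momenta. Let $\chi_t(\omega)$ be the indicator of the event $\omega\cap S_t=\emptyset$, and let $\Pi_t$ be multiplication by $\chi_t$. These orthogonal projections commute, decrease with $t$, and preserve $\cQ$. For $\xi\in\cF$ and almost every $k\in S_\infty$, define
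\[
 \xi_k(\omega)=\chi_{\rho(k)}(\omega)\,\xi(\omega\cup k).
\]
Our aim here is the following pair of identities.

\begin{proposition}\label{prop:identity}
Let $\xi\in\cQ$, $q\in\R^3$ and $0<t\le\infty$. Then $\xi_k\in\cQ$ for almost every $k\in S_\infty$, and
\begin{align}
 \norm{\xi}^2&=\norm{\Pi_t\xi}^2+\int_{S_t}\de k\,\norm{\xi_k}^2,\label{eq:norm}\\
 T(q)[\xi]&=T(q)[\Pi_t\xi]+\int_{S_t}\de k\,\Bigl(T(q-k)[\xi_k]+\norm{\xi_k}^2+2g(k)\re\ip{\xi}{\xi_k}\Bigr).\label{eq:energy}
\end{align}
Each of the three terms in the last integrand is integrable.
\end{proposition}

\begin{proof}
In almost every configuration, the points have distinct distances from $P$. Such a configuration either avoids $S_t$, or has exactly one point in $S_t$ that is closest to $P$. That is,
\begin{equation}\label{eq:partition}
 1=\chi_t(\omega)+\sum_{k\in\omega\cap S_t}\chi_{\rho(k)}(\omega\setminus k).
\end{equation}
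Multiply this by $|\xi(\omega)|^2$ and integrate. By \eqref{eq:sumint}, the result is \eqref{eq:norm}. Multiplying instead by $(\frac12|q-\Sigma\omega|^2+\#\omega)|\xi(\omega)|^2$ gives
\begin{equation}\label{eq:free}
 K(q)[\xi]=K(q)[\Pi_t\xi]+\int_{S_t}\de k\,\bigl(K(q-k)[\xi_k]+\norm{\xi_k}^2\bigr).
\end{equation}
The case $t=\infty$ shows that $\xi_k\in\cQ$ for almost every $k$.

For the interaction, apply \eqref{eq:partition} to $\omega\cup l$ and separate the term $k=l$. For almost every $(\omega,l)$,
\[
 1=\chi_t(\omega\cup l)+\one_{S_t}(l)\,\chi_{\rho(l)}(\omega)
 +\sum_{k\in\omega\cap S_t}\chi_{\rho(k)}\bigl((\omega\setminus k)\cup l\bigr).
\]
Insert this into the integral $I[\xi]$ in \eqref{eq:form}. The terms are nonnegative and $I[\xi]$ converges absolutely, so they may be integrated separately and in any order. Note that $\chi_s(\omega\cup l)=\chi_s(\omega)\chi_s(\omega\cup l)$ for every $s$. Hence the first term contributes $I[\Pi_t\xi]$. The second contributes $\int_{S_t}\de l\,g(l)\ip{\xi}{\xi_l}$. By \eqref{eq:sumint}, the third contributes
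\[
 \int_{S_t}\de k\int\de\omega\int\de l\,g(l)\,\chi_{\rho(k)}(\omega\cup l)\,
 \overline{\xi(\omega\cup k)}\,\xi(\omega\cup k\cup l)=\int_{S_t}\de k\,I[\xi_k].
\]
Altogether,
\begin{equation}\label{eq:interaction}
 I[\xi]=I[\Pi_t\xi]+\int_{S_t}\de k\,\bigl(I[\xi_k]+g(k)\ip{\xi}{\xi_k}\bigr).
\end{equation}
Add twice the real part of \eqref{eq:interaction} to \eqref{eq:free}, and subtract $E_0$ times \eqref{eq:norm}. This is \eqref{eq:energy}.
\end{proof}

\section{Estimating the cross term}\label{sec:cross}

Fix $\xi\in\cQ$ and define
\begin{equation}\label{eq:M}
 D_k=T(P-k)[\xi_k]\ge0,\qquad M^2=\norm{\Pi_\infty\xi}^2+\int_{S_\infty}\de k\,D_k.
\end{equation}
By Proposition~\ref{prop:identity}, $M$ is finite. This section proves the following bound.

\begin{proposition}\label{prop:cross}
For every $P\in\R^3$ and every $\xi\in\cQ$,
\[
 \int_{S_\infty}\de k\,g(k)\,|\ip{\xi}{\xi_k}|\le\frac14M^2.
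\]
\end{proposition}

We need two lemmas. The first records what $D_k$ and $M$ control.

\begin{lemma}\label{lem:control}
For almost every $k\in S_\infty$ and every $0<t\le1$,
\[
 \norm{\xi_k}^2\le\frac{D_k}{\kappa\min\{\rho(k)^2,1\}},
 \qquad
 \norm{\Pi_t\xi}^2\le\frac{M^2}{\kappa t^2}.
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:lower}. Comparing \eqref{eq:norm} at $t$ and at $\infty$ gives
\[
 \norm{\Pi_t\xi}^2=\norm{\Pi_\infty\xi}^2+\int_{S_\infty\setminus S_t}\de k\,\norm{\xi_k}^2.
\]
On $S_\infty\setminus S_t$ the first bound gives $\norm{\xi_k}^2\le D_k/(\kappa t^2)$. Since $\kappa t^2\le1$, the second bound follows.
\end{proof}

The second lemma says that a state with energy close to $E_0$ rarely has a phonon in a small set.

\begin{lemma}\label{lem:rare}
For all $\phi\in\cQ$, $q\in\R^3$ and $0<s\le1$,
\[
 \norm{(1-\Pi_s)\phi}\le T(q)[\phi]^{1/2}+s^{3/2}\norm{\phi}.
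\]
\end{lemma}

\begin{proof}
Put $x=\norm{(1-\Pi_s)\phi}$ and $y=2\norm{g}_{L^2(S_s)}\norm{\phi}$. By \eqref{eq:norm}, $x^2=\int_{S_s}\de k\,\norm{\phi_k}^2$. Apply \eqref{eq:energy} to $\phi$ with $t=s$, and drop the two nonnegative terms on the right that contain $T$. By Cauchy--Schwarz, $T(q)[\phi]\ge x^2-xy$, and therefore $x\le T(q)[\phi]^{1/2}+y$. Finally, $S_s$ has volume at most $4\pi s^3/3$, so \eqref{eq:gsmall} gives $y\le s^{3/2}\norm{\phi}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
We show that $S_1$ and $S_\infty\setminus S_1$ each contribute at most $M^2/8$.

\smallskip
\emph{Momenta near $P$.} Let $k\in S_1$, and put $\rho=\rho(k)$ and $s=\rho^{2/5}\le1$. Since $\xi_k=\Pi_\rho\xi_k$,
\[
 \ip{\xi}{\xi_k}=\ip{\Pi_s\xi}{\xi_k}+\ip{\Pi_\rho\xi}{(1-\Pi_s)\xi_k}.
\]
Apply Lemma~\ref{lem:rare} with $\phi=\xi_k$ and $q=P-k$, and then Lemma~\ref{lem:control}. For almost every $k\in S_1$ this gives
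\begin{align*}
 |\ip{\xi}{\xi_k}|
 &\le\norm{\Pi_s\xi}\,\norm{\xi_k}+\norm{\Pi_\rho\xi}\bigl(D_k^{1/2}+s^{3/2}\norm{\xi_k}\bigr)\\
 &\le\frac{MD_k^{1/2}}{\kappa}\Bigl(\frac1{s\rho}+\frac1\rho+\frac{s^{3/2}}{\rho^2}\Bigr)
 \le\frac{3MD_k^{1/2}}{\kappa\,\rho^{7/5}}.
\end{align*}
We have
\begin{equation}\label{eq:dimension}
 \int_{|q|<1}\de q\,|q|^{-14/5}=20\pi<64.
\end{equation}
Hence \eqref{eq:gsmall} and Cauchy--Schwarz yield
\[
 \int_{S_1}\de k\,g(k)|\ip{\xi}{\xi_k}|
 \le\frac{3M}{256}\cdot8\,\Bigl(\int_{S_1}\de k\,D_k\Bigr)^{1/2}\le\frac18M^2.
\]

\smallskip
\emph{Momenta far from $P$.} Let $k\in S_\infty\setminus S_1$. Then $\xi_k=\Pi_1\xi_k$, so
\[
 |\ip{\xi}{\xi_k}|\le\norm{W(P-k)^{-1/2}\Pi_1\xi}\;W(P-k)[\xi_k]^{1/2}.
\]
For the second factor, $W\le K+1$, \eqref{eq:coercive} and Lemma~\ref{lem:control} give
\[
 W(P-k)[\xi_k]\le b\bigl(D_k+\norm{\xi_k}^2\bigr)\le\frac{2b}{\kappa}D_k.
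\]
For the first factor, use Lemma~\ref{lem:tail} with $v=P-\Sigma\omega$ in each configuration, and then Lemma~\ref{lem:control}:
\[
 \int_{|k|>\Lambda}\de k\,g(k)^2\norm{W(P-k)^{-1/2}\Pi_1\xi}^2
 \le\frac{4\alpha}{\Lambda}\norm{\Pi_1\xi}^2\le\frac{4\alpha}{\Lambda\kappa}M^2.
\]
By Cauchy--Schwarz and the choice \eqref{eq:Lambda},
\[
 \int_{S_\infty\setminus S_1}\de k\,g(k)|\ip{\xi}{\xi_k}|
 \le\Bigl(\frac{8\alpha b}{\Lambda\kappa^2}\Bigr)^{1/2}M^2\le\frac18M^2.\qedhere
\]
\end{proof}

\begin{remark}
The integral \eqref{eq:dimension} diverges in dimensions one and two. This agrees with Spohn's result \cite{Spohn} that the theorem fails there.
\end{remark}

\section{Completing the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|P|\ge3b\Lambda$. Since $3b\Lambda\le C(1+\alpha)^5\kappa^{-2}$ for a numerical constant $C$, this covers the range given by \eqref{eq:Palpha}. Put $A_P=H(P)-E_0-1=T(P)-1$, and let $\xi\in\cQ$.

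A configuration without hard phonons satisfies $\#\omega\ge|\Sigma\omega|/\Lambda$. Also, $1+x^2/2\ge x\ge x/\Lambda$ for $x\ge0$. For such a configuration,
\[
 1+\tfrac12|P-\Sigma\omega|^2+\#\omega\ge\frac{|P-\Sigma\omega|+|\Sigma\omega|}{\Lambda}\ge\frac{|P|}{\Lambda}\ge3b.
\]
By \eqref{eq:coercive}, it follows that $(T(P)+1)[\Pi_\infty\xi]\ge3\norm{\Pi_\infty\xi}^2$. Equivalently,
\begin{equation}\label{eq:soft}
 A_P[\Pi_\infty\xi]\ge\norm{\Pi_\infty\xi}^2.
\end{equation}

Now take $q=P$ and $t=\infty$ in Proposition~\ref{prop:identity}, and subtract \eqref{eq:norm} from \eqref{eq:energy}. This gives \eqref{eq:strategy}. With $D_k$ and $M$ as in \eqref{eq:M}, the bound \eqref{eq:soft} and Proposition~\ref{prop:cross} imply
\begin{equation}\label{eq:final}
 A_P[\xi]=A_P[\Pi_\infty\xi]+\int_{S_\infty}\de k\,D_k+2\re\int_{S_\infty}\de k\,g(k)\ip{\xi}{\xi_k}
 \ge M^2-\frac12M^2\ge0.
\end{equation}
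Thus $E(P)\ge E_0+1$, and equality holds by \ref{I:upper}. In particular, $\cI_\alpha$ is bounded.

If $\xi\in\Ker A_P$, then $\xi\in\cQ$ and $A_P[\xi]=0$, so $M=0$ by \eqref{eq:final}. Hence $\Pi_\infty\xi=0$ and $D_k=0$ for almost every $k$. Lemma~\ref{lem:control} gives $\xi_k=0$ for almost every $k$, and \eqref{eq:norm} with $t=\infty$ gives $\xi=0$. So $E(P)$ is not an eigenvalue of $H(P)$.
\end{proof}

\appendix

\section{Basic bounds for the Fr\"ohlich form}\label{app}

We prove the two standard ultraviolet estimates used above, with the constants that enter \eqref{eq:coercive} and \eqref{eq:Lambda}.

\begin{lemma}\label{lem:tail}
For all $L>0$ and $v\in\R^3$,
\[
 \int_{|k|>L}\de k\,\frac{g(k)^2}{1+\frac12|v-k|^2}\le\frac{4\alpha}{L}.
\]
\end{lemma}

\begin{proof}
With $u=v-k$, the integrand is at most $\alpha\pi^{-2}|k|^{-2}|u|^{-2}$. Treating the regions $|u|\ge|k|$ and $|u|<|k|$ separately, we bound the integral by
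\[
 \frac{\alpha}{\pi^2}\Bigl(\int_{|k|>L}\frac{\de k}{|k|^4}+\int_{\R^3}\frac{\de u}{|u|^2\max\{L,|u|\}^2}\Bigr)
 =\frac{\alpha}{\pi^2}\cdot\frac{12\pi}{L}\le\frac{4\alpha}{L}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:formbound}
For all $q\in\R^3$ and $\xi\in\cQ$,
\[
 2\int\de\omega\int\de l\,g(l)\,|\xi(\omega)|\,|\xi(\omega\cup l)|
 \le\frac12(K(q)+1)[\xi]+700\alpha^2\norm{\xi}^2.
\]
In particular, by the KLMN theorem, the form \eqref{eq:form} is closed and bounded below on $\cQ$.
\end{lemma}

\begin{proof}
Split the $l$-integral at $L=256\alpha$. By \eqref{eq:sumint}, $\int\de\omega\int\de l\,|\xi(\omega\cup l)|^2=\cN[\xi]$. Hence the region $|l|\le L$ contributes at most
\[
 2\norm{g}_{L^2(|l|\le L)}\norm{\xi}\,\cN[\xi]^{1/2}
 \le\frac14\cN[\xi]+\frac{8\alpha L}{\pi}\norm{\xi}^2
 \le\frac14K(q)[\xi]+700\alpha^2\norm{\xi}^2.
\]
Put $w(\omega,l)=1+\frac12|q-\Sigma\omega-l|^2$. By Cauchy--Schwarz, the region $|l|>L$ contributes at most
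\[
 2\Bigl(\int\de\omega\,(\#\omega+1)|\xi(\omega)|^2\int_{|l|>L}\de l\,\frac{g(l)^2}{w(\omega,l)}\Bigr)^{1/2}
 \Bigl(\int\de\omega\int\de l\,\frac{w(\omega,l)}{\#\omega+1}\,|\xi(\omega\cup l)|^2\Bigr)^{1/2}.
\]
The first bracket is at most $\frac1{64}(\cN+1)[\xi]$ by Lemma~\ref{lem:tail}. The second is at most $W(q)[\xi]$ by \eqref{eq:sumint}. Since $\cN+1$ and $W(q)$ are both bounded by $K(q)+1$, this region contributes at most $\frac14(K(q)+1)[\xi]$.
\end{proof}

\end{document}
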